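\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\ensuremath{\mathbb R}}
\def\e{\ensuremath{\mathrm e}}
\def\B{\ensuremath{\mathcal{BC}}}
\def\QQ{\ensuremath{\mathcal Q}}

\numberwithin{equation}{section}

\begin{document}

\title[The extreme value law for Benedicks-Carleson maps]{A short proof of the extreme value law for Benedicks-Carleson quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f_a(x)=1-ax^2$, with $a$ a Benedicks-Carleson parameter, and let $M_n$ be the largest of the first $n$ points of an orbit started from the absolutely continuous invariant probability. A.~C.~M.~Freitas and J.~M.~Freitas proved that $M_n$, linearly normalized, has a Weibull limit. We give a short proof of their theorem. It keeps two of their background facts, the lower bound on the invariant density and exponential mixing, and replaces the analysis of bound periods and essential returns by one concavity inequality for inverse branches. No result from Extreme Value Theory is needed, and the proof gives a rate of convergence.
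\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $f_a(x)=1-ax^2$ act on $I=[-1,1]$, and let $\B$ be the positive measure set of parameters near $2$ constructed by Benedicks and Carleson \cite{BC85}. For $a\in\B$ the derivative grows exponentially along the orbit of the critical value, and this orbit can approach the critical point only slowly. The map $f_a$ then has a unique absolutely continuous invariant probability $\mu_a$.

Choose $X_0$ at random according to $P=\mu_a$, and put
\begin{equation}\label{eq:process}
X_n=f_a^n(X_0),\qquad M_n=\max\{X_0,\ldots,X_{n-1}\}.
\end{equation}
The process $X_0,X_1,\ldots$ is stationary. We write $G_a(x)=P\{X_0\leq x\}$ for its marginal distribution function and $G_a^{-1}(y)=\inf\{x:G_a(x)\geq y\}$. Our purpose is to give a simple proof of the main theorem of Freitas and Freitas \cite{FF08a}.

\begin{maintheorem}\label{th:main}
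Let $a\in\B$ and $a_n=\left(1-G_a^{-1}\left(1-\frac1n\right)\right)^{-1}$. Then, as $n\to\infty$,
\[
P\{a_n(M_n-1)\leq x\}\to H(x)=
\begin{cases}
\e^{-(-x)^{1/2}},&x\leq0,\\
1,&x>0.
\end{cases}
\]
\end{maintheorem}

The proof in \cite{FF08a} verifies Leadbetter's conditions $D(u_n)$ and $D'(u_n)$ (see \cite{LLR83}). Most of the work goes into $D'(u_n)$, which says that large values do not cluster. It rests on the Benedicks-Carleson partitions, with their bound periods, essential and inessential returns, escapes, and growth and distortion estimates, and on a count of itineraries with prescribed return depths. Here Proposition~\ref{prop:return}, whose proof is one paragraph, takes the place of that analysis.

Theorem~\ref{th:main} amounts to a statement about visits to small neighborhoods of the critical point. Earlier, Collet \cite{Co01} had treated neighborhoods of almost every point. Inducing methods, together with the equivalence between hitting time laws and extreme value laws, cover typical points and periodic points for large classes of unimodal maps \cite{BSTV03,FFT10,FFT13}. Demers and Todd \cite{DT23} treat every point, provided that the critical orbit is finite. For the critical point of a general map in $\B$, which may be recurrent, the monograph \cite[Section~6.4.2]{L16} refers to \cite{FF08a}, and we know of no other proof.

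\section{Motivation and strategy}\label{sec:strategy}

Fix $a\in\B$ and drop it from $f_a$, $\mu_a$ and $G_a$. We regard $f$ as a polynomial on $\R$ and $\mu$ as a measure on $\R$. Let $|E|$ be the Lebesgue measure of $E$, and set $c_j=f^j(0)$ and $U_r=(-r,r)$. Since $f(x)>1-ar^2$ exactly when $x\in U_r$, the invariance of $\mu$ gives
\begin{equation}\label{eq:dictionary}
\begin{split}
1-G(1-ar^2)&=\mu(U_r),\\
P\{M_n\leq1-ar^2\}&=\mu\{x: f^i(x)\notin U_r\text{ for }0\leq i<n\}.
\end{split}
\end{equation}

As in \cite{Co01,FF08a}, mixing takes care of visits to $U_r$ that are more than $T$ steps apart, where $T$ is of order $\log(1/r)$. The difficulty lies in the first $T$ steps. We deal with them by pulling intervals back. The critical values of $f^j$ are $c_1,\ldots,c_j$, and for $j\leq T$ they all lie outside an interval $U_R$ with $R$ much larger than $r$. So every component of $f^{-j}U_R$ is a diffeomorphic copy of $U_R$, and none contains $0$. If such a component contains a point of $U_r$ that returns to $U_r$ at time $j$, then the whole part of it between that point and $0$ lies in $U_r$. The returning points have measure only $O(r/R)$ times the length of this part.

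The proof has three steps:
\begin{itemize}
\item on $U_r$, the measure $\mu$ is almost a multiple of Lebesgue measure (Section~\ref{sec:tail});
\item a point of $U_r$ is unlikely to return to $U_r$ by time $T$ (Section~\ref{sec:return});
\item hence $M_n$ is distributed almost as the maximum of $n$ independent copies of $X_0$ (Section~\ref{sec:comparison}).
\end{itemize}
Section~\ref{sec:properties} states the results that we quote and proves the inequality behind the first two steps.

The tools are borrowed. Lemma~\ref{lem:koebe} is the real Koebe principle \cite[Chapter~IV]{MS93}, and the use of such convexity to study invariant densities goes back to Misiurewicz \cite{Mi81}. Discarding the few pull-backs that meet a critical point is a standard device in complex dynamics; see \cite{Ly83}. That exponential mixing forces pull-backs to shrink exponentially is known from \cite{NS98,PR07}. The recursion in Section~\ref{sec:comparison} is that of Hirata, Saussol and Vaienti \cite{HSV99}, and decay of correlations was used in place of $D(u_n)$ in \cite{Co01,FF08b}. Our contribution is to show that, at the critical point, these tools make the combinatorial analysis unnecessary.

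\section{Properties of the Benedicks-Carleson maps}\label{sec:properties}

The proof uses only the three facts \eqref{eq:BA}, \eqref{eq:LB} and \eqref{eq:DC} below. All three belong to the background of \cite[Section~3]{FF08a}.

\subsection{The critical orbit}
By construction, the parameters in $\B$ satisfy the Collet-Eckmann condition, $|Df^j(c_1)|\geq\e^{cj}$ for some $c>0$, and the basic assumption: for some $\alpha>0$,
\begin{equation}\tag{BA}\label{eq:BA}
|c_j|\geq\e^{-\alpha\sqrt j}\qquad\text{for all }j\geq1.
\end{equation}

\subsection{The invariant measure}
By Young \cite[Theorems~1 and~2]{Yo92}, the system $(f,\mu)$ is exact, the support of $\mu$ is $K=[c_2,c_1]=[1-a,1]$, and the density $\rho$ of $\mu$ is bounded away from zero on $K$. Thus, for some $C>0$,
\begin{equation}\tag{LB}\label{eq:LB}
|K\cap E|\leq C\mu(E)\qquad\text{for every Borel set }E.
\end{equation}

\subsection{Decay of correlations}
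Correlations between a function of bounded variation and a bounded function decay exponentially (Keller and Nowicki \cite[Theorem~1.1]{KN92}; see also \cite{Yo92}). We need this only for indicator functions: there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\tag{DC}\label{eq:DC}
\left|\mu(J\cap f^{-j}E)-\mu(J)\mu(E)\right|\leq C\theta^j
\end{equation}
for every interval $J$, every Borel set $E$ and every $j\geq0$. Approximating $1/\rho$ in $L^1(\mu)$ by step functions, we deduce that
\begin{equation}\label{eq:mixing}
|K\cap f^{-n}E|=\int_{f^{-n}E}\frac{d\mu}{\rho}\xrightarrow[n\to\infty]{}|K|\,\mu(E).
\end{equation}

\begin{remark}
The estimate \eqref{eq:DC} asks no more than the two mixing results quoted in \cite{FF08a}. The first, \cite[Theorem~3]{Yo92}, gives \eqref{eq:DC} when $E$ is also an interval, with a uniform constant by the Banach-Steinhaus theorem. Let $\QQ=\{[-1,0),[0,1]\}$. An element $Z$ of $\bigvee_{i=0}^kf^{-i}\QQ$ is an interval that $f^k$ maps into some $Q\in\QQ$, so $\mu(Z)\leq C\theta^k/(1-\mu(Q))$. Up to parts of two such elements, $J\cap I$ is a union of them. Taking $k=[j/2]$ and applying to this union the second result, the exponential weak Bernoulli property of the generator $\QQ$ \cite{Ke94}, we get \eqref{eq:DC} with new constants.
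\end{remark}

\subsection{Choice of scales}
For small $r>0$ define
\[
p=\mu(U_r),\qquad T=\left\lceil\frac{2\log r}{\log\theta}\right\rceil,\qquad R=\e^{-\alpha\sqrt T},\qquad\varepsilon=\frac{Tr}{R}.
\]
As $r\to0$ we have $R\to0$ and $\log(T/R)=O\big(\sqrt{\log(1/r)}\big)$, so $\varepsilon=r^{1-o(1)}\to0$. We always take $r$ so small that $r\leq R/2$, $U_R\subset K$ and $\mu(U_R)\leq1/2$. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $f$. By \eqref{eq:BA} and \eqref{eq:LB},
\begin{equation}\label{eq:scales}
c_1,\ldots,c_T\notin U_R\qquad\text{and}\qquad\theta^T\leq r^2=O(pr).
\end{equation}

\subsection{Distortion of inverse branches}
For $n\geq1$, the components of $f^{-n}U_R$ are bounded open intervals whose endpoints are mapped by $f^n$ into $\{-R,R\}$. Call a component $V$ \emph{regular} if it contains no critical point of $f^n$. In that case $f^n:V\to U_R$ is a diffeomorphism, and we call its inverse $g:U_R\to V$ the \emph{branch} of $V$.

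\begin{lemma}\label{lem:koebe}
For every branch $g$ and every $y\in U_R$,
\[
\left(1+|y|/R\right)^{-2}\leq\frac{|g'(y)|}{|g'(0)|}\leq\left(1-|y|/R\right)^{-2}.
\]
\end{lemma}

\begin{proof}
The Schwarzian derivative $Sf(x)=-3/(2x^2)$ is negative. By the chain rule for $S$, we have $Sf^n<0$ on $V$ and therefore $Sg>0$. The function $h=|g'|^{-1/2}$ satisfies $h''=-\frac12h\,Sg$, so it is positive and concave on $(-R,R)$. Any such function satisfies $1-|y|/R\leq h(y)/h(0)\leq1+|y|/R$.
\end{proof}

\section{The tail of the marginal distribution}\label{sec:tail}

By \eqref{eq:dictionary}, the tail of $G$ is determined by the behavior of $\mu$ near $0$. The next proposition describes this behavior. It will also turn estimates for Lebesgue measure into estimates for $\mu$, so that we need no information on the singularities of $\rho$.

\begin{proposition}\label{prop:flat}
For every Borel set $E\subset U_r$,
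\[
\frac{\mu(E)}{\mu(U_r)}=\frac{|E|}{|U_r|}+O\!\left(\frac rR\right).
\]
\end{proposition}

\begin{proof}
If $W$ is a component of $f^{-j}U_R$, then \eqref{eq:DC} gives $\mu(W)\leq\mu(W)\mu(U_R)+C\theta^j$, whence
\begin{equation}\label{eq:shrink}
\mu(W)\leq2C\theta^j.
\end{equation}

Let $n>T$, and let $B_n$ be the union of those components of $f^{-n}U_R$ that are not regular or that contain an endpoint of $K$. If a component $V$ is not regular, then $0\in f^{n-j}(V)$ for some $1\leq j\leq n$. Then $c_j\in U_R$, so $j>T$. Moreover $V\subset f^{-(n-j)}W_j$, where $W_j$ is the component of $f^{-j}U_R$ containing $0$. By invariance and \eqref{eq:shrink},
\[
\mu(B_n)\leq\sum_{j>T}2C\theta^j+4C\theta^n=O(r^2),
\]
and so $|K\cap B_n|=O(r^2)$ by \eqref{eq:LB}.

Every other component that meets $K$ is regular and contained in $K$. By Lemma~\ref{lem:koebe}, its branch satisfies $|g'|=(1+O(r/R))|g'(0)|$ on $U_r$. Writing $s=|E|/|U_r|\leq1$, we get $|g(E)|=(s+O(r/R))\,|g(U_r)|$. Summing over these components yields
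\[
|K\cap f^{-n}E|=\big(s+O(r/R)\big)\,|K\cap f^{-n}U_r|+O(r^2),
\]
uniformly in $n$. Let $n\to\infty$ with $r$ fixed. By \eqref{eq:mixing}, $\mu(E)=(s+O(r/R))\,p+O(r^2)$. Now divide by $p$ and use \eqref{eq:scales}.
\end{proof}

Taking $E=U_{tr}$ we obtain
\begin{equation}\label{eq:tail}
\lim_{r\to0}\frac{\mu(U_{tr})}{\mu(U_r)}=t
\end{equation}
for $0<t\leq1$. Passing to reciprocals extends \eqref{eq:tail} to all $t>0$.

\section{Probability of an early return}\label{sec:return}

We now show that large values of the process do not cluster.

\begin{proposition}\label{prop:return}
For $1\leq j\leq T$,
\[
|U_r\cap f^{-j}U_r|\leq64\,\frac rR\,|U_r|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scales}, every component $V$ of $f^{-j}U_R$ is regular and omits $0$. Hence its branch $g$ has constant sign, and $|g|$ is monotone. Suppose that $g(U_r)$ meets $U_r$. Then $|g|<r$ at some point of $U_r$, and by monotonicity $|g|<r$ on the whole of one of the intervals $(-R,-r)$ and $(r,R)$. This interval has length at least $R/2$. Lemma~\ref{lem:koebe} gives $|g'|\geq|g'(0)|/4$ on $U_R$ and $|g'|\leq4|g'(0)|$ on $U_r$. Therefore
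\[
|V\cap U_r|\geq\frac R8\,|g'(0)|\qquad\text{and}\qquad|g(U_r)|\leq8r\,|g'(0)|\leq64\,\frac rR\,|V\cap U_r|.
\]
The sets $g(U_r)$ that meet $U_r$ cover $U_r\cap f^{-j}U_r$, and the components $V$ are disjoint. Summing over them finishes the proof.
\end{proof}

\begin{corollary}\label{cor:return}
The set $D=\bigcup_{j=1}^Tf^{-j}U_r$ satisfies $\mu(U_r\cap D)=O(\varepsilon p)$ and $\mu(D)=O(\varepsilon)$.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:flat} and~\ref{prop:return} give $\mu(U_r\cap f^{-j}U_r)=O(pr/R)$ for $1\leq j\leq T$. Summing over $j$ proves the first bound. The case $j=T$, together with \eqref{eq:DC} and \eqref{eq:scales}, gives $p^2=O(pr/R)$. Hence $\mu(D)\leq Tp=O(\varepsilon)$.
\end{proof}

\section{Comparison with the i.i.d.\ process}\label{sec:comparison}

The maximum of $n$ independent copies of $X_0$ is at most $1-ar^2$ with probability $(1-p)^n$. The same holds for $M_n$, up to an error that does not depend on $n$.

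\begin{proposition}\label{prop:iid}
For all $n\geq1$,
\[
P\{M_n\leq1-ar^2\}=(1-p)^n+O(\varepsilon).
\]
\end{proposition}

\begin{proof}
Let $A_k=\{x:f^i(x)\notin U_r\text{ for }0\leq i<k\}$ and $q_k=\mu(A_k)$. Then $q_0=1$ and, by \eqref{eq:dictionary}, the probability in question is $q_n$. Since $A_{k+1}=f^{-1}A_k\setminus U_r$, we have
\[
q_{k+1}=q_k-\mu(U_r\cap f^{-1}A_k).
\]
Put $l=\max\{k-T,0\}$. The sets $f^{-1}A_k$ and $f^{-(T+1)}A_l$ coincide outside $D$. In particular $|q_k-q_l|\leq\mu(D)$. By Corollary~\ref{cor:return}, \eqref{eq:DC} and \eqref{eq:scales},
\begin{align*}
\mu(U_r\cap f^{-1}A_k)&=\mu(U_r\cap f^{-(T+1)}A_l)+O(\varepsilon p)\\
&=p\,q_l+O(\varepsilon p)=p\,q_k+O(\varepsilon p).
\end{align*}
Thus $q_{k+1}=(1-p)q_k+O(\varepsilon p)$, uniformly in $k\geq0$. Iterating, and using $\sum_{i\geq0}p(1-p)^i=1$, we get $q_n=(1-p)^n+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
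For $x\geq0$ the probability equals $1=H(x)$, because $M_n\leq1$. Let $x=-t^2$ with $t>0$, and for $n\geq2$ define $r_n>0$ by $ar_n^2=1/a_n$. Then $1-ar_n^2=G^{-1}(1-1/n)$. As $G$ is continuous, \eqref{eq:dictionary} gives $\mu(U_{r_n})=1/n$. Hence $r_n=O(1/n)$ by \eqref{eq:LB}, and $n\mu(U_{tr_n})\to t$ by \eqref{eq:tail}. Proposition~\ref{prop:iid} with $r=tr_n$ now yields
\begin{align*}
P\{a_n(M_n-1)\leq x\}&=P\{M_n\leq1-a(tr_n)^2\}\\
&=\big(1-\mu(U_{tr_n})\big)^n+o(1)\xrightarrow[n\to\infty]{}\e^{-t}=\e^{-(-x)^{1/2}}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The errors in Propositions~\ref{prop:flat} and~\ref{prop:iid} are at most $r^{1-o(1)}$, and $r_n=O(1/n)$. So the proof shows that $P\{a_n(M_n-1)\leq x\}=H(x)+O(n^{-\gamma})$ for every $\gamma<1$, with a constant depending on $f$, $x$ and $\gamma$.
\end{remark}

\end{document}
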